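\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{calc}{Calculation}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{Explosion and loss of all moments in the continuum limit\\ of ensemble Kalman inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ensemble Kalman inversion with perturbed observations is commonly analysed through a stochastic differential equation (SDE), of which the iteration has been expected to be a strongly convergent discretization. We show that this is false for nonlinear forward maps, and we identify the growth rate at which the continuum limit ceases to exist.

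There is a smooth forward map, with bounded derivatives of every positive order, for which the SDE has no finite moment of any positive order at any positive time. The strong error is then infinite for every step size. For every $\eps>0$ there is a smooth forward map of growth $|u|^{1+\eps}$, with first and second derivatives of growth $|u|^\eps$, for which the SDE explodes with positive probability from every non-degenerate initial ensemble. Without a growth restriction, explosion can be typical. For any ensemble size and any atomless prior on the line there is a smooth Tikhonov regularized problem for which, with probability close to one, the SDE explodes and the output of the algorithm diverges as the step size tends to zero.

The thresholds are sharp. Linear growth, or a bounded second derivative, excludes explosion and gives convergence in probability of order $1/2$. Growth with an exponent below one gives strong convergence.
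\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:sde}
\dd u^j=C^{up}(u)\big[(y-G(u^j))\,\dd t+\dd W^j\big],\qquad j=1,\dots,J,
\end{equation}
and the iteration of ensemble Kalman inversion (EKI) with step size $h>0$,
\begin{equation}\label{eq:scheme}
u^j_{k+1}=u^j_k+\K(u_k)\big[h(y-G(u^j_k))+\Delta_kW^j\big],\qquad \K=C^{up}(I+hC^{pp})^{-1}.
\end{equation}
Here $u=(u^1,\dots,u^J)$ is an ensemble of $J\ge2$ particles in $\R^d$, the forward map $G:\R^d\to\R^K$ is locally Lipschitz, and $y\in\R^K$ is the datum. The $W^j$ are independent standard Brownian motions in $\R^K$, and $\Delta_kW^j=W^j((k+1)h)-W^j(kh)$. With bars denoting ensemble averages,
\[
e^j=u^j-\bar u,\qquad p^j=G(u^j)-\bar G,\qquad C^{up}=\frac1J\sum_je^j(p^j)^\top,\qquad C^{pp}=\frac1J\sum_jp^j(p^j)^\top .
\]
Both processes start from the same ensemble $u(0)=u_0$, independent of the $W^j$. The iteration is defined for all $k$. The SDE has a unique solution up to an explosion time $\zeta\in(0,\infty]$.

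We ask whether \eqref{eq:scheme} converges to \eqref{eq:sde} as $h\to0$, and whether it does so strongly, that is, in $L^q$ for some $q>0$. The answer depends on the growth of $G$. If $G$ grows like $|u|^\mu$ with $\mu<1$, strong convergence holds. If $G$ is globally Lipschitz, the scheme converges in probability, but strong convergence can fail for every $q$. If $G$ grows like $|u|^{1+\eps}$, the limit itself can fail to exist. Precise statements are in Theorems \ref{thm:typical}--\ref{thm:positive}.

Equation \eqref{eq:sde} was derived formally by Schillings and Stuart \cite{SS17}. Bl\"omker, Schillings and Wacker \cite{BSW18} proved strong convergence for the scalar model $\dd u=-u^3\dd t+u^2\dd W$. They did so although the Euler--Maruyama method is known to diverge for superlinear coefficients \cite{HJK11}, the point being that the factor $(I+hC^{pp})^{-1}$ tames the scheme. They suggested that the same holds for a much broader class of equations \eqref{eq:sde}, and noted that nonlinear maps might require stability assumptions. Together with Weissmann they then proved well-posedness for linear $G$ \cite{BSWW19} and convergence in moments for linear $G$ \cite{BSWW22}. For nonlinear maps, \cite{BSWW22} proves convergence in probability. That analysis starts from polynomial growth of $G$ and $DG$, and the underlying approximation theorem is conditional on a bound for the stopped solution.

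For the related ensemble Kalman filter, Lange and Stannat \cite{LS21} obtained the continuum limit for bounded coefficients. Lange \cite{La22} treated Lipschitz coefficients, with error estimates up to stopping times. Nonlinear EKI has also been studied in the mean-field limit \cite{DL21} and without perturbed observations \cite{We22}. The closest negative results concern catastrophic filter divergence \cite{GM13,KMT15}, where the instability comes from the interplay of the update with a forecast model. There is no forecast model in \eqref{eq:sde}. To our knowledge, neither an explosive solution of \eqref{eq:sde} nor a forward map for which strong convergence fails for every $q$ has been given before.

\begin{remark}
Our forward maps are constructed for the purpose and do not come from a particular application. They show that smoothness, a global Lipschitz bound, or polynomial growth combined with Tikhonov regularization cannot be the hypothesis of a general strong convergence theorem. The obstruction lies in the SDE, so a different taming of the scheme would not remove it.
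\end{remark}

The difficulty in constructing examples is that \eqref{eq:sde} is dissipative for every $G$. The variance of the ensemble is a supermartingale, and its initial value bounds $\E\int|C^{up}|^2\dd t$. Only the mean can escape, and for this the misfit $|y-\bar G|$ must grow without bound. Since EKI imitates a gradient descent, moving uphill makes the ensemble contract. We use two ways around this.
\begin{enumerate}
\item \emph{Cliffs.} When the ensemble straddles a steep cliff in the graph of $G$, drift and noise are of the same order, whatever the height of the cliff. The ensemble therefore crosses upwards at a cost in variance that does not depend on the height gained.
\item \emph{Interlaced levels.} In two dimensions we interlace two levels of $G$ in thin rows. The dynamics then aligns the particles so that they all pass to the higher level almost simultaneously. The costs of these passages are summable, so the ensemble keeps its shape while it travels to infinity.
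\end{enumerate}
The first mechanism gives explosion with high probability. The second gives the sharp thresholds and, after rescaling, the loss of all moments.

\section{Motivation from the EnKF and its continuum limit}

The ensemble Kalman filter (EnKF) of Evensen \cite{Ev94} was adapted in \cite{ILS13} to the problem of recovering $u$ from $y=G(u)+\eta$, with $\eta\sim N(0,\Gamma)$. One draws $J$ particles from a prior and assimilates the same datum $N$ times, with noise covariance $N\Gamma$ and independently perturbed observations. Replacing $G$ and $y$ by $\Gamma^{-1/2}G$ and $\Gamma^{-1/2}y$, we may take $\Gamma=I$. The result is \eqref{eq:scheme} with $h=1/N$, and the output of the algorithm is $u_N$. Conclusions drawn from \eqref{eq:sde} apply to this output only if the limit $h\to0$ is justified.

\paragraph{Tikhonov regularization.}
The standard way to regularize EKI is to append the unknown to the observations \cite{CST20}, so that $G(u)=(V(u),u)$. Then $G$ is injective and the misfit is coercive. Both of our explosive examples have this form.

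\paragraph{Spread and mean.}
Equation \eqref{eq:sde} splits into
\begin{equation}\label{eq:split}
\begin{aligned}
\dd e^j&=-C^{up}p^j\,\dd t+C^{up}\dd(W^j-\bar W),\\
\dd\bar u&=C^{up}(y-\bar G)\,\dd t+\dd M,\qquad M(t)=\int_0^tC^{up}\,\dd\bar W .
\end{aligned}
\end{equation}
For two particles and $G(u)=u$, the first equation is the model of \cite{BSW18}, up to a constant in front of the noise. That model describes the spread, and the spread is indeed stable for every $G$. Everything that goes wrong below happens in the second equation.

\section{Organization of the paper}

Section \ref{sec:main} contains two general lemmas and the main theorems. The cliffs are treated in Section \ref{sec:cliff} and the interlaced levels in Section \ref{sec:transport}. Section \ref{sec:steer} derives from the latter the explosion at the threshold and the loss of moments. Section \ref{sec:apriori} proves the a-priori estimates, which depend on nothing else in the paper, and the positive results. Some elementary calculations are collected in the appendix.

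\section{Statement of the main results}\label{sec:main}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and
\[
\sigma^2=\frac1J\sum_j|e^j|^2,\qquad M_k=\sum_{i<k}\K(u_i)\Delta_i\bar W .
\]
The letter $C$ denotes constants that may change from line to line. We fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.

Two standard tools are used repeatedly. The first is the localization argument of \cite{HMS02,BSW18,BSWW22}.

\begin{lemma}\label{lem:local}
Let $T,R>0$ and $\vartheta_R=\inf\{t\ge0:|u(t)|\ge R\}$. Then
\[
\lim_{\lambda\to\infty}\limsup_{h\to0}\PP\Big(\max_{kh\le T\wedge\vartheta_R}|u_k-u(kh)|>\lambda\sqrt h\Big)=0 .
\]
\end{lemma}

\begin{proof}
Multiply all coefficients by a smooth compactly supported function that equals one for $|u|\le R+1$. The modified SDE has bounded Lipschitz coefficients, and those of the modified scheme differ from them by at most $Ch$. The classical estimate for the Euler--Maruyama method \cite{KP92} bounds the second moment of the maximal error on $[0,T]$ by $Ch$. When this error is less than one, the modified and the original processes agree up to time $T\wedge\vartheta_R$.
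\end{proof}

The second is a uniform version of the support theorem \cite{SV72} for elliptic diffusions.

\begin{lemma}\label{lem:tube}
Let $\dd X=\mathsf b(X)\dd t+\mathsf a(X)\dd W$ in $\R^n$, with locally Lipschitz coefficients. Let $\phi:[0,T]\to\R^n$ be a piecewise $C^1$ path with $|\phi'|\le\Lambda$. Suppose that $|\mathsf b|,|\mathsf a|\le\Lambda$ and $\mathsf a\mathsf a^\top\ge\Lambda^{-1}I$ within distance $r$ of the path, and that $|X(0)-\phi(0)|\le r/2$. Then $|X-\phi|<r$ on $[0,T]$ with a probability that is bounded below by a positive constant depending only on $\Lambda,r,T$.
\end{lemma}

\begin{proof}
Put $Y=X-\phi$ and $S=r^2-|Y|^2$, and stop when $S=0$. The drift of $S^2$ is
\[
4|\mathsf a^\top Y|^2-2S|\mathsf a|^2-4S\,Y\cdot(\mathsf b-\phi')\ \ge\ 4\Lambda^{-1}r^2-CS\ \ge\ -C'S^2 .
\]
So the stopped process $e^{C't}S^2$ is a submartingale, and the probability is at least $(3/4)^2e^{-C'T}$.
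\end{proof}

The diffusion matrix of \eqref{eq:sde} is block diagonal with blocks $C^{up}(C^{up})^\top$. The equation is therefore elliptic wherever $C^{up}$ has rank $d$.

\begin{theorem}[Explosion in typical runs]\label{thm:typical}
Let $d=1$, $J\ge2$, $y=0$ and $\eps\in(0,1)$. Let $u_0$ be any random ensemble whose particles are almost surely not all equal. There is a positive function $V\in C^\infty(\R)$ such that, for $G(u)=(V(u),u)$,
\[
\PP(\zeta\le\eps)\ge1-\eps .
\]
Moreover, the output of \eqref{eq:scheme} with $h=1/N$ satisfies
\[
\liminf_{N\to\infty}\PP(\bar u_N>R)\ge1-\eps\qquad\text{for every }R>0 .
\]
\end{theorem}

\begin{theorem}[Explosion just above linear growth]\label{thm:threshold}
Let $d=2$, $J\ge3$ and $\eps>0$. There is $V\in C^\infty(\R^2)$ with
\[
|V(u)|\le C(1+|u|)^{1+\eps},\qquad |DV(u)|+|D^2V(u)|\le C(1+|u|)^{\eps},
\]
such that the following holds for $G(u)=(V(u),u)$. For every $y\in\R^3$, every $t>0$, every $R>0$ and every initial ensemble that is not contained in a line,
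\[
\liminf_{h\to0}\PP\Big(\max_{kh\le t}|u_k|>R\Big)\ \ge\ \PP(\zeta<t)\ >\ 0 .
\]
\end{theorem}

\begin{theorem}[Failure of strong convergence]\label{thm:moments}
Let $d=2$ and $J\ge3$. There are a map $G\in C^\infty(\R^2;\R^3)$, with bounded derivatives of every order $\ge1$, and a nonempty open set $O\subset(\R^2)^J$ with the following property. Let $y\in\R^3$, and let $u_0$ have moments of all orders and satisfy $\PP(u_0\in O)>0$. Then $\zeta=\infty$ almost surely, but
\[
\E|u^j(t)|^q=\infty\qquad\text{for all }t>0,\ q>0\text{ and }j .
\]
Consequently $\E|u_k-u(kh)|^q=\infty$ for all $h,q>0$ and $k\ge1$. Also $\E|u_{\lfloor t/h\rfloor}|^q\to\infty$ as $h\to0$, for all $t,q>0$.
\end{theorem}

Theorem \ref{thm:moments} applies to deterministic ensembles in $O$, and to independent samples from any non-degenerate Gaussian prior. All three examples extend to higher dimensions by letting $G$ ignore the additional coordinates. The next theorem shows that the exponents cannot be lowered.

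\begin{theorem}[Convergence below the thresholds]\label{thm:positive}
Let $d,K\ge1$, $J\ge2$, $y\in\R^K$ and $T>0$, and let $G$ be locally Lipschitz.
\begin{enumerate}
\item[(a)] Suppose that $|G(u)|\le L(1+|u|)$, or that $G\in C^2$ and $D^2G$ is bounded. Then $\zeta=\infty$ almost surely, and
\[
\lim_{\lambda\to\infty}\limsup_{h\to0}\PP\Big(\max_{kh\le T}|u_k-u(kh)|>\lambda\sqrt h\Big)=0 .
\]
\item[(b)] Suppose that $|G(u)|\le L(1+|u|)^\mu$ with $0\le\mu<1$, and that $\E|u_0|^2<\infty$. Then
\[
\lim_{h\to0}\E\max_{kh\le T}|u_k-u(kh)|^q=0\qquad\text{for }0<q<2(1-\mu).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first alternative in (a) follows the lines of Lange's result \cite{La22} for the filter with Lipschitz coefficients. The second covers all quadratic forward maps, with no convexity assumption. A bound on the moment of order $1/2$ of the ensemble mean is stated in \cite[Section 2.1]{La22} for the filter, which contains additional model and observation noise. By Theorem \ref{thm:moments}, the corresponding bound for \eqref{eq:sde} is false.
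\end{remark}

\section{Driving the ensemble over a sequence of cliffs}\label{sec:cliff}

We prove Theorem \ref{thm:typical}. Throughout this section $d=1$, $y=0$ and $G(u)=(V(u),u)$, and we write $c=C^{up}=(c_1,\sigma^2)$. The proof has four steps.
\begin{enumerate}
\item We define a sawtooth function $V$ with heights $g_n$ and cliff widths $w_n$.
\item We bound the cost of crossing one cliff, uniformly in the heights.
\item We choose the parameters so that all cliffs are crossed before time $\eps$.
\item We show that the discrete scheme follows and does not come back.
\end{enumerate}

\subsection{Step 1: the forward map}

Apply Lemma \ref{lem:apriori} conditionally on $u_0$. It gives constants $B\ge1$ and $\varsigma_0>0$, independent of $V$, such that the event
\begin{equation}\label{eq:good}
\sigma(0)\ge\varsigma_0,\quad|\bar u(0)|<B,\qquad\max_j|e^j(t)|<B\ \text{ and }\ |M(t)|<B\ \text{ for all }t<\zeta
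\end{equation}
has probability at least $1-\eps/8$. The same holds for the analogous event for the scheme, for every $h$.

Fix a bounded smooth function $f$, depending only on $J$, such that
\begin{equation}\label{eq:f}
f'>0,\qquad|f''(\xi)|\le\frac{C_ff'(\xi)}{1+|\xi|},\qquad\frac{f''(\xi)}{2J}-14J^2f'(\xi)\ge2\ \text{ for }|\xi|\le\sqrt J .
\end{equation}
One may take $f'(\xi)=\kappa(1+(\xi-\sqrt J-1)^2)^{-\nu}$, choosing first $\nu$ and then $\kappa$ large. Set
\[
A=24(2+C_f)+J,\qquad\ell=100J^2B,\qquad a=\frac1{A\ell},\qquad x_n=(2n-1)\ell .
\]
Let $w_n\in(0,1]$ for $n\ge1$. Let the heights $g_n$, $n\ge0$, satisfy
\begin{equation}\label{eq:heights}
g_{n+1}\ge2g_n,\qquad ag_n\ge8(n+1)\ell .
\end{equation}
Put $V_n(x)=g_n(1-a(x-2n\ell))$. We define $V=V_0$ on $(-\infty,x_1]$ and, for $n\ge1$,
\[
V(x)=\Big(1-\theta\Big(\frac{x-x_n}{w_n}\Big)\Big)V_{n-1}(x)+\theta\Big(\frac{x-x_n}{w_n}\Big)V_n(x),\qquad x\in[x_n,x_{n+1}].
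\]
The $n$th \emph{cliff} is $I_n=(x_n,x_n+w_n)$. The $n$th \emph{plateau} is $[x_n+w_n,x_{n+1}]$, and the $0$th plateau is $[-\ell,\ell]$. On $[-\ell,x_{n+1}]$ we have $0<V\le2g_n$ and $|G|\le3g_n$.

Consider an ensemble in $[-\ell,\infty)$ with $\sigma>0$ and $\max_j|e^j|\le B$, and put
\[
b=-\frac{\sigma\,c\cdot\bar G}{|c|^2}.
\]
The ensemble is of one of three types.
\begin{enumerate}
\item[(P)] All particles lie on one plateau, say the $n$th. Then $c=\sigma^2(-ag_n,1)$. By \eqref{eq:heights}, $-c\cdot\bar G\ge\sigma^2ag_n^2/4$ and $|c|^2\le2\sigma^4a^2g_n^2$. Hence
\[
b\ge\frac1{8a\sigma},\qquad|c|\ge ag_n\sigma^2 .
\]
\item[(S)] There are particles on both sides of $I_n$, but none in $I_n$. Then $|\bar u-x_n|\le\sqrt J\sigma$. Calculation \ref{calc:straddle} gives
\[
c_1\ge\frac{g_n\sigma}{4J^2},\qquad\text{and hence}\qquad|b|\le12J^2,\qquad|c|\ge ag_n\sigma^2 .
\]
\item[(I)] Some particle lies in $I_n$. Here we only use $|c|\ge\sigma^2$.
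\end{enumerate}

\subsection{Step 2: crossing one cliff}

Let $\varsigma_0>\varsigma_1>\dots$ be positive numbers, to be fixed in Step 3. Stage $1$ starts at time $0$, provided that the conditions on $u(0)$ in \eqref{eq:good} hold. Stage $n$ starts when stage $n-1$ is completed. It is \emph{completed} when $\bar u$ reaches $2n\ell$. It is \emph{aborted} as soon as $\sigma$ falls to $\varsigma_n$ or one of the last two bounds in \eqref{eq:good} fails.

In this step, expectations are conditional on the past at the start of stage $n$, and integrals extend over that stage. They are justified by first stopping at a deterministic time, since all coefficients are bounded during the stage. Constants $C_n$ may depend on $g_n$ and $\varsigma_n$, but not on the widths.

The drift of $\bar u$ is positive in type (P), and $M$ varies by less than $2B$. Hence $\bar u\ge(2n-2)\ell-3B$ throughout the stage. In particular, only the plateaus $n-1$ and $n$ and the cliff $I_n$ are visited, and $|\bar u-x_n|\le2\ell$.

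We measure the cost of the stage by the clock $\dd\alpha=|c|^2\sigma^{-2}\dd t$. Let $\alpha_n$ be its total increase, and let $\alpha_n^I$ be the part accumulated in type (I). Put $\xi=(\bar u-x_n)/\sigma$. By Calculation \ref{calc:ito}, the drift of $f(\xi)+8a\bar u$ is $\mathcal L\,\dd\alpha$, where
\[
\mathcal L=f'(\xi)\Big(b+\Big(\frac12+\frac2J\Big)\xi\Big)+\frac{1+\xi^2}{2J}f''(\xi)+8a\sigma b .
\]

In type (P) we have $1+|\xi|\le3\ell/\sigma$, so $b\ge A(1+|\xi|)/24$. By \eqref{eq:f} and the choice of $A$, the first two terms have a nonnegative sum. The third is at least $1$.

In type (S) we have $|\xi|\le\sqrt J$, and the factor multiplying $f'$ is at least $-14J^2$. By \eqref{eq:f}, the first two terms add up to at least $2$. The third is at least $-96J^2aB\ge-1$.

Thus $\mathcal L\ge1$ in types (P) and (S), while $|\mathcal L|\le C_n$ in type (I). The oscillation of $f(\xi)+8a\bar u$ during the stage is bounded by a constant $C_*$ that depends only on $J$. Therefore
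\begin{equation}\label{eq:clock}
\E\alpha_n\le C_*+(1+C_n)\,\E\alpha_n^I .
\end{equation}

To bound the last term, take a convex $\varphi\in C^2(\R)$ with $\varphi''\ge1$ on $I_n$ and $|\varphi'|\le2w_n$. Each particle stays in an interval of length $4\ell$. Its drift is at most $3g_n|c|\le3g_n\varsigma_n^{-2}|c|^2$ in modulus. Moreover $\E\int|c|^2\dd t\le B^2$ by Lemma \ref{lem:apriori}. It\^o's formula for $\varphi(u^j)$ gives
\begin{equation}\label{eq:occupation}
\frac12\,\E\int\mathbf 1_{I_n}(u^j)\,|c|^2\dd t\le8\ell w_n+6w_ng_n\varsigma_n^{-2}B^2 .
\end{equation}
We have $\dd\alpha\le\varsigma_n^{-2}|c|^2\dd t$ and $\dd t\le\varsigma_n^{-4}|c|^2\dd t$. So $\E\alpha_n^I$ and the expected time spent in type (I) are both at most $C_nw_n$. In particular, once $g_n$ and $\varsigma_n$ are fixed, \eqref{eq:clock} shows that
\begin{equation}\label{eq:cost}
\E\alpha_n\le C_*+1\qquad\text{for all sufficiently small }w_n .
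\end{equation}

\subsection{Step 3: choice of the parameters}

We fix first all the $\varsigma_n$, then all the $g_n$, and finally the $w_n$.

Under \eqref{eq:cost}, Calculation \ref{calc:ito} shows that the change of $\log\sigma$ during stage $n$ has expected modulus at most $2\E\alpha_n+(\E\alpha_n)^{1/2}\le3(C_*+1)$. Define $\varsigma_n$ by
\[
\log(\varsigma_{n-1}/\varsigma_n)=3(C_*+1)\,2^{n+2}/\eps .
\]
Then $\sigma$ falls to $\varsigma_n$ during stage $n$ with probability at most $\eps2^{-n-2}$.

In types (P) and (S) we have $\dd t\le(ag_{n-1}\varsigma_n)^{-2}\dd\alpha$. Choose heights that satisfy \eqref{eq:heights} and
\[
(C_*+1)(ag_{n-1}\varsigma_n)^{-2}\le\eps^22^{-n-3}.
\]
Finally, take $w_n$ so small that \eqref{eq:cost} holds and the expected time in type (I) is at most $\eps^22^{-n-3}$. One more smallness condition on $w_n$ is added in Step 4.

The expected total duration of all stages is at most $\eps^2/4$. So, with probability at least $1-\eps/8-\eps/4-\eps/4$, no stage is aborted and all are completed before time $\eps$. On this event $\zeta\le\eps$, which proves the first assertion.

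\subsection{Step 4: the discrete scheme}

Let $h=1/N$. Given $u_k$, the particles $u^j_{k+1}$ are independent Gaussians with variance $h|\K(u_k)|^2$. On compact sets, $V$ is bounded independently of the widths. By Calculation \ref{calc:gain}, on compact subsets of $\{\sigma>0\}$ the means and variances are therefore bounded, and the variances are bounded away from zero, uniformly in the widths. By induction on $k$, the laws of $u_1,\dots,u_N$ are tight in $\{\sigma>0\}$ and uniformly absolutely continuous with respect to Lebesgue measure, again uniformly in the widths.

We may thus decrease $w_n$ so that, for each of the finitely many $N<g_n^2$ and whatever the other widths are,
\[
\PP\big(u_k^j\in I_n\text{ for some }j\text{ and some }1\le k\le N\big)\le\eps2^{-n-3}.
\]
For every $N$ there is then an event $\Omega_N$, of probability at least $1-\eps/4$, on which the discrete version of \eqref{eq:good} holds and no particle visits a cliff with $hg_n^2>1$.

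Write $\bar u_{k+1}=\bar u_k+D_k+M_{k+1}-M_k$, where $D_k=-h\K(u_k)\cdot\bar G$. Let $v$ be the empirical variance of the $V(u_k^j)$, so that $c_1^2\le\sigma^2v$. We apply Calculation \ref{calc:gain} on $\Omega_N$.
\begin{itemize}
\item In type (P), $\K$ is a positive multiple of $c$, so $D_k\ge0$.
\item In type (S), $h|\K_1|\bar V\le c_1\bar V/v\le\sigma^2\bar V/c_1\le8J^2B$.
\item In type (I), $h|\K_1|\bar V\le4hBg_n^2\le4B$.
\end{itemize}
Since $0\le\K_2\le B^2$, in all three types
\[
D_k\ge-8J^2B-hB^2|\bar u_k| .
\]

Fix $n\ge1$, and let $N$ be so large that $2n\ell hB\le1$. If $\bar u_k\ge2n\ell$, then $\bar u_k+D_k\ge2n\ell-9J^2B$. While the mean lies in $[2n\ell-\ell/2,2n\ell)$, the ensemble is of type (P), and $D_k\ge0$. The martingale part varies by less than $2B$, and $9J^2B+2B<\ell/2$. So on $\Omega_N$, a mean that has reached $2n\ell$ stays above $2n\ell-\ell/2$ up to step $N$.

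With probability at least $1-5\eps/8$, the SDE completes stage $n+1$ before time $\eps<1$. By Lemma \ref{lem:local}, the mean of the scheme then reaches $2n\ell$ before step $N$, except on an event whose probability tends to zero. Hence
\[
\liminf_{N\to\infty}\PP(\bar u_N\ge2n\ell-\ell/2)\ge1-7\eps/8 .
\]
As $n$ is arbitrary, Theorem \ref{thm:typical} is proved.\qed

\section{Transporting the ensemble at a summable cost}\label{sec:transport}

From now on $d=2$ and $J\ge3$, and points of the plane are written $(x,z)$. We construct a function along which an ensemble of a certain shape travels to infinity. The reference shape is
\[
s^j=(-1,j)\quad(j\le J-2),\qquad s^{J-1}=(J-1,J-1),\qquad s^J=\big(-1,-\tfrac12J(J-1)\big).
\]
These points sum to zero, are not collinear, and have distinct integer heights. Particle $j$ will stay in a horizontal lane around the height $s^j_z$. Particle $J-1$ is the only one to the right of the mean, and particle $J$ is the only one below it.

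\subsection{The forward map}

Let $\varrho:\R\to[0,1]$ be smooth and $1$-periodic, with $\varrho=0$ on $[0,\frac14]$ and $\varrho=1$ on $[\frac12,\frac34]$. Put $Z=2+12J^2$. For $0<\delta\le1$ define
\[
r_j(z)=\varrho(10^jz/\delta)\quad(j\le J-2),\qquad r_{J-1}(z)=\theta(z/\delta-Z),
\]
and
\begin{align*}
b_j^\delta(x,z)&=\theta(x-2)\,r_j(z)+\theta(x-7)\,(1-r_j(z))\qquad(j\le J-1),\\
b_J^\delta(x,z)&=\theta((x-5)/\delta).
\end{align*}
Each $b_j^\delta$ takes values in $[0,1]$, vanishes for $x\le2$ and equals $1$ for $x\ge8$. In between, the lanes $j<J$ contain rows at both levels, while lane $J$ contains a single steep step.

We add a weak term that drives the ensemble forwards and confines it vertically. Let $\psi=2\theta-1$, and choose numbers $\lambda_j$ with $-\sum_j\lambda_js^j=(1,0)$. Put $\Lambda_j\equiv\lambda_j$ for $j\ne J-1$, and $\Lambda_{J-1}=\lambda_{J-1}+\psi/(10(J-1))$. Then
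\begin{equation}\label{eq:drive}
-\sum_js^j\Lambda_j=(1,0)-\tfrac1{10}\,\psi\,(1,1).
\end{equation}

Fix $0<\gamma\le\frac1{10}$ and $m\in\{1-\gamma,1+\gamma\}$, and let $\delta_n=n^{-\gamma}$. Define
\begin{align*}
V_j(x,z)&=\sum_{n\ge1}n^{m-1}b_j^{\delta_n}(x-10n,z)+\theta(x-10)\Big(\frac x{10}\Big)^{m-1-\gamma}\Lambda_j\Big(\Big(\frac x{10}\Big)^\gamma z\Big),\\
V_0(x)&=\sum_{n\ge1}n^{m-1}\theta(x-10n).
\end{align*}
The sums are locally finite, and the last term of $V_j$ is zero for $x\le10$. Let $\chi$ be a smooth cut-off that equals one on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. For $u=(x,z)$ set
\begin{equation}\label{eq:V}
V(u)=V_0(x)+\sum_{j=1}^J\chi(z-s_z^j)\big(V_j(u-s^j)-V_0(x)\big).
\end{equation}
The bracket is $O(x^{m-1})$, and each derivative costs at most a factor $Cx^\gamma$. Hence $V$ is smooth, vanishes for $x\le9$, and satisfies
\begin{equation}\label{eq:Vbounds}
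|V(u)|\le C(1+|u|)^m,\qquad|D^kV(u)|\le C_k(1+|u|)^{m-1+k\gamma}\quad(k\ge1).
\end{equation}

Let $g_n=\sum_{k<n}k^{m-1}$, which is of order $n^m$. We refer to the region $10n\le x\le10n+10$ as the $n$th \emph{cell}. Uniformly in $x\in[-2,12]$ and $|z|\le\frac14$, as $n\to\infty$,
\begin{equation}\label{eq:cell}
V\big((10n+x,z)+s^j\big)=g_n+n^{m-1}\big[b_j^{\delta_n}(x,z)+\delta_n\Lambda_j(z/\delta_n)+o(\delta_n)\big].
\end{equation}
Let $\mathcal S_n(\eta)$ be the set of ensembles such that $|e^j-s^j|\le\eta$ for all $j$ and
\begin{equation}\label{eq:ref}
\big(u^J_x-s^J_x-10n,\ u^{J-1}_z-s^{J-1}_z\big)\in[-1,1]\times[-\delta_n,2\delta_n].
\end{equation}
The ensemble $((10n,0)+s^j)_j$ is an interior point of this set. The rest of the section proves the following statement.

\begin{proposition}\label{prop:transport}
There is $\eta=\eta(J)>0$ with the following property. Let $L\ge1$, and suppose that $G-y=(V-y_1,F)$, where $|y_1|\le L$ and $F$ is a $C^1$ map with
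\[
|F(u)|+|u|\,|DF(u)|\le L|u|^{m-\gamma}\qquad\text{for }|u|\ge1 .
\]
There are $n_0$ and $C$, depending only on $J,\gamma,m,L$, such that the following holds for $n_1\ge n_0$ and $u(0)\in\mathcal S_{n_1}(\eta/2)$. With probability at least $1-Cn_1^{-\gamma}$ there are times $0=t_{n_1}<t_{n_1+1}<\dots$, all less than $\zeta$, such that for all $n\ge n_1$ and all $j$,
\[
C^{-1}n^{1+\gamma-2m}\le t_{n+1}-t_n\le Cn^{1+\gamma-2m},\qquad\sup_{t_n\le t\le t_{n+1}}|u^j(t)-(10n,0)|\le C .
\]
\end{proposition}

\subsection{Crossing one cell with a rigid ensemble}

We start with a deterministic lemma. It tolerates an arbitrary small error in the velocity, which will absorb the noise.

\begin{lemma}\label{lem:rigid}
There are $\delta_*>0$ and $C$, depending only on $J$, such that the following holds for $\delta\le\delta_*$. Let $e^j\in\R^2$ satisfy $\sum_je^j=0$ and $|e^j-s^j|\le\frac1{10}$. Let $d^j\in[-\frac1{10},\frac1{10}]^2$, with $d^J_x=0$ and $d^{J-1}_z=0$. Let $X=(x,z):[0,\tau_*]\to\R^2$ be a $C^1$ curve with $x\le10$, $X(0)\in[-1,1]\times[-\delta,2\delta]$, and
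\[
\dot X=-\sum_je^j\beta_j+\omega,\qquad\beta_j=b_j^\delta(X+d^j),
\]
where
\begin{equation}\label{eq:omega}
\big|\omega-\delta\big((1,0)-\tfrac1{10}\psi(z/\delta)(1,1)\big)\big|\le\delta/100 .
\end{equation}
Then $x\ge-1$ and $|z|\le(Z+2)\delta$ on $[0,\tau_*]$, and
\begin{equation}\label{eq:rigid}
\tau_*\le C/\delta,\qquad\int_0^{\tau_*}\sum_j|\beta_j-\beta_J|^2\,\dd\tau\le C\delta .
\end{equation}
If $x(\tau_*)=10$, then also $\tau_*\ge1/(2\delta)$ and $z(\tau_*)\in[0,\delta]$.
\end{lemma}

\begin{proof}
The assumptions give $|e^j|\le J^2$, and
\[
e^j_x\le-\tfrac12\quad(j\ne J-1),\qquad e_z^j\ge\tfrac12\ \text{ and }\ e_x^j+2e_z^j\ge0\quad(j\ne J).
\]
They also give $|\omega|\le2\delta$, $\omega_x\ge\delta/2$ and $\omega_x+2\omega_z\ge\delta/2$. Moreover $\omega_z\ge\delta/20$ when $z\le0$, and $\omega_z\le-\delta/20$ when $z\ge\delta$. Since $\sum_je^j=0$,
\[
\dot X=\sum_{j<J}e^j(\beta_J-\beta_j)+\omega,\qquad\dot z=\Phi+\omega_z,\qquad\Phi:=\sum_{j<J}e^j_z(\beta_J-\beta_j).
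\]
We obtain two monotonicity properties:
\begin{align}
\beta_{J-1}=0\quad&\Longrightarrow\quad\dot x\ge\tfrac12\Big(\delta+\sum_j\beta_j\Big),\label{eq:mono1}\\
\beta_J=1\quad&\Longrightarrow\quad\dot x+2\dot z\ge\delta/2 .\label{eq:mono2}
\end{align}
Note that $\beta_{J-1}=0$ whenever $x\le6$ and $z\le Z\delta$.

\emph{Windows.} Every interval of length $\delta$ contains a point $z$ at which $r_j(z+d^j_z)=0$ for all $j\le J-2$, and a point at which all these values equal $1$. Indeed, an interval of length at least $2\cdot10^{-j}\delta$ contains a subinterval of length $10^{-j}\delta/4\ge2\cdot10^{-j-1}\delta$ on which $r_j(\cdot+d_z^j)$ has the prescribed value. Apply this for $j=1,2,\dots,J-2$ in turn.

\emph{An energy estimate.} Consider a time interval of length at most $C/\delta$ on which $|z|\le(Z+2)\delta$ and $\beta_J$ is identically $0$ or identically $1$. All terms of $\Phi$ have the same sign there. Hence
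\[
\sum_j|\beta_j-\beta_J|\le2|\Phi|,\qquad|\dot x|\le C(|\Phi|+\delta).
\]
Regard $\Phi$ as a function of $(x,z)$, with $\beta_J$ frozen, and put $U(x,z)=\int_0^z\Phi(x,z')\,\dd z'$. For $j<J$ the derivatives $\partial_xb_j^\delta$ are bounded independently of $\delta$, so $|U|+|\partial_xU|\le C\delta$. Therefore
\[
\frac{\dd}{\dd\tau}U(X)=\Phi(\Phi+\omega_z)+\partial_xU\,\dot x\ge\tfrac12\Phi^2-C\delta^2 .
\]
Integration gives $\int\Phi^2\dd\tau\le C\delta$. So such an interval contributes at most $C\delta$ to the integral in \eqref{eq:rigid}.

We now follow the curve through three phases, or through as much of them as lies in $[0,\tau_*]$.

\emph{Phase 1: until $x$ first equals $5$.} Here $\beta_J=0$ and $\Phi\le0$, so $\dot z<0$ at $z=2\delta$. Choose a window $z_-\in[-2\delta,-\delta]$ at which all the $r_j$ vanish. At $z=z_-$ all $\beta_j$ are zero, so $\dot z=\omega_z>0$. Thus $|z|\le2\delta$ and $\beta_{J-1}=0$. By \eqref{eq:mono1}, $x$ increases and the phase lasts at most $12/\delta$. The energy estimate applies.

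\emph{Phase 2: until $x$ first equals $5+6\delta$.} As long as $z\le Z\delta$, \eqref{eq:mono1} holds, and
\[
|\dot z|\le J^2\sum_j\beta_j+2\delta\le2J^2\dot x .
\]
So $|z|\le2\delta+2J^2(x-5)\le Z\delta$ during the whole phase. By \eqref{eq:mono1}, the phase lasts at most $12$ and $\int\sum_j\beta_j\,\dd\tau\le12\delta$. Its contribution to the integral in \eqref{eq:rigid} is at most $C\delta$.

\emph{Phase 3: the remaining time.} As long as $x\ge5+\delta$, we have $\beta_J=1$ and $\Phi\ge0$, so $\dot z>0$ at $z=-Z\delta$. Choose a window $z_+\in[(Z+1)\delta,(Z+2)\delta]$ at which all the $r_j$ equal $1$. At $z=z_+$ all $\beta_j$ equal $1$, so $\dot z=\omega_z<0$. Thus $|z|\le(Z+2)\delta$.

We claim that $x$ never returns to $5+\delta$. While $x\in[5+\delta,5+6\delta]$, the quantity $x+2(z-Z\delta)_+$ increases, by \eqref{eq:mono1} for $z\le Z\delta$ and by \eqref{eq:mono2} for $z\ge Z\delta$. It is at least $5+6\delta$ at the right end of this interval and at most $5+5\delta$ at the left end. This proves the claim. So $\beta_J=1$ throughout the phase. By \eqref{eq:mono2} the phase lasts at most $C/\delta$, and the energy estimate applies. This completes the proof of \eqref{eq:rigid}.

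Finally, suppose that $x(\tau_*)=10$. For $x\ge9$ all $\beta_j$ equal $1$, so $\dot X=\omega$. The passage from $x=9$ to $x=10$ therefore takes time at least $1/(2\delta)$. Within time $20(Z+2)$ the coordinate $z$ enters $[0,\delta]$, and it cannot leave this interval afterwards. For small $\delta$ this gives the last assertion.
\end{proof}

\subsection{Bounds up to a stopping time}

We return to the SDE and write $G$ for $G-y$. Let $\eta\le\frac1{20}$ and $u(0)\in\mathcal S_n(\eta)$ with $n$ large. Put $\delta=\delta_n$ and $H=n^{m-1}$. Let $X(0)$ be the point in \eqref{eq:ref}, and define $d^j$ by
\[
u^j(0)=(10n,0)+s^j+X(0)+d^j .
\]
The coordinates of $d^j$ are at most $2\eta$ in modulus, and $d_x^J=d_z^{J-1}=0$. Split the motion into a common translation and a remainder:
\[
X(t)=X(0)-\int_0^tC^{up}\bar G\,\dd s,\qquad\rho^j(t)=-\int_0^tC^{up}p^j\,\dd s+\int_0^tC^{up}\,\dd W^j .
\]
Then
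\[
u^j(t)=(10n,0)+s^j+X(t)+d^j+\rho^j(t),\qquad e^j(t)=e^j(0)+\rho^j(t)-\bar\rho(t).
\]
Let $\vartheta$ be the first time at which $\max_j|\rho^j|=\delta^3$ or $X$ leaves $(-\frac32,10)\times(-\frac1{10},\frac1{10})$.

Up to time $\vartheta$, formula \eqref{eq:cell} applies to every particle. The Lipschitz constants of $b_j^\delta$ and $\Lambda_j(\cdot/\delta)$ are $O(1/\delta)$, so the remainders $\rho^j$ change these functions by $O(\delta^2)$. With $\beta_j=b_j^\delta(X+d^j)$ we get
\begin{equation}\label{eq:G1}
G_1(u^j)=g_n-y_1+H\big[\beta_j+\delta\Lambda_j(z/\delta)+o(\delta)\big].
\end{equation}
Here and below, $o(\delta)$ is deterministic and uniform as $n\to\infty$. The assumption on $F$ gives
\begin{equation}\label{eq:Fsmall}
|F(u^j)-\bar F|\le CH\delta,\qquad|\bar F|\le Cg_n\delta .
\end{equation}
By \eqref{eq:G1}, $\bar G_1=g_n(1+o(\delta))$, and the first column of $C^{up}$ equals
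\[
\frac HJ\Big[\sum_je^j(0)\big(\beta_j+\delta\Lambda_j(z/\delta)\big)+o(\delta)\Big].
\]
By \eqref{eq:Fsmall}, the other columns contribute $O(g_nH\delta^2)$ to $C^{up}\bar G$. In the time variable $\tau=g_nHt/J$ we therefore have
\[
\frac{\dd X}{\dd\tau}=-\sum_je^j(0)\beta_j-\delta\sum_js^j\Lambda_j(z/\delta)+O(\eta\delta)+o(\delta),
\]
where the constant in $O(\eta\delta)$ depends only on $J$. Fix $\eta=\eta(J)$ small. By \eqref{eq:drive}, condition \eqref{eq:omega} then holds for all large $n$, and Lemma \ref{lem:rigid} applies to every path up to time $\vartheta$.

It follows that $\vartheta\le C/(g_nH\delta)$ and that $X$ can leave the rectangle only through $x=10$. Also, by \eqref{eq:G1}, \eqref{eq:Fsmall} and \eqref{eq:rigid},
\begin{equation}\label{eq:cellcost}
\int_0^\vartheta\Big(|C^{up}|^2+\sum_j|p^j|^2\Big)\dd t\le C\,\frac H{g_n}\int\Big(\sum_j|\beta_j-\beta_J|^2+\delta^2\Big)\dd\tau\le Cn^{-1-\gamma}.
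\end{equation}
So the drift part of $\rho^j$ is at most $Cn^{-1-\gamma}\le\delta^3/2$, and its martingale part has quadratic variation at most $Cn^{-1-\gamma}$. The exponential martingale inequality yields
\begin{equation}\label{eq:fail}
\PP\Big(\max_j|\rho^j(\vartheta)|=\delta^3\Big)\le C\exp(-n^{1+\gamma}\delta^6/C)\le C\exp(-\sqrt n/C).
\end{equation}

Outside this event we say that the cell has been crossed. In that case $x(\vartheta)=10$ and $z(\vartheta)\in[0,\delta]$. Since $|\rho^j|\le\delta^3$, the ensemble $u(\vartheta)$ satisfies \eqref{eq:ref} with $n+1$ in place of $n$. Moreover, $\vartheta$ lies between two constant multiples of $1/(g_nH\delta)$, which is of order $n^{1+\gamma-2m}$.

\subsection{Conclusion of the proof}

Start in $\mathcal S_{n_1}(\eta/2)$. Using the strong Markov property, repeat the argument for $n=n_1,n_1+1,\dots$, as long as each cell is crossed and $\max_j|e^j-s^j|\le\eta$ at its end. By \eqref{eq:fail}, the probability that some cell in this run is not crossed is at most $Cn_1^{-\gamma}$.

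Sum \eqref{eq:cellcost} over the run. The total drift of $e^j$ in \eqref{eq:split}, and the quadratic variation of its martingale part, are both at most $Cn_1^{-\gamma}$. By Doob's inequality, for large $n_1$ the probability that some $e^j$ moves by more than $\eta/2$ during the run is at most $Cn_1^{-\gamma}$. Outside these two events the run never ends. This proves Proposition \ref{prop:transport}.\qed

\section{Steering the ensemble into the cells}\label{sec:steer}

\subsection{Explosion}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Take $V$ from \eqref{eq:V}, with $\gamma=\min\{\eps/3,1/10\}$ and $m=1+\gamma$. The growth bounds follow from \eqref{eq:Vbounds}. Proposition \ref{prop:transport} applies with $F(u)=u-(y_2,y_3)$, and the crossing times are at most $Cn^{-1-\gamma}$. So for large $n_1$, a solution started in $\mathcal S_{n_1}(\eta/2)$ explodes before time $t/2$ with probability at least $1/2$.

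The last two columns of $C^{up}$ form the covariance matrix of the ensemble. Hence \eqref{eq:sde} is elliptic on the open set of non-collinear ensembles. For $J\ge4$ this set is connected. For $J=3$ it has two components, which are exchanged by relabelling the particles, and relabelling does not affect the law of $\zeta$. We may therefore join $u(0)$ to $((10n_1,0)+s^j)_j$ by a smooth path of non-collinear ensembles. By Lemma \ref{lem:tube}, $u(t/2)\in\mathcal S_{n_1}(\eta/2)$ with positive probability. Thus $\PP(\zeta<t)>0$.

On $\{\zeta<t\}$ the solution reaches norm $R+2$ before time $t$. The assertion on the scheme now follows from Lemma \ref{lem:local} and the continuity of the paths.
\end{proof}

\begin{remark}
The Tikhonov term is needed only for the steering. With $F=0$, Proposition \ref{prop:transport} shows that the scalar observation $G=V$ already leads to explosion, with probability arbitrarily close to one on suitable open sets of initial ensembles.
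\end{remark}

\subsection{Loss of all moments}

The noise inflates the ensemble to size $R$ with a probability that is only polynomially small in $R$. At that scale we place a Lipschitz version of the cells, which carries the ensemble to a distance given by an arbitrarily high power of $R$.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
\emph{The map.} Let $\gamma_i=1/(10i)$, and let $V^{(i)}$ be the function \eqref{eq:V} with $\gamma=\gamma_i$ and $m=1-\gamma_i$. Let $R_1<R_2<\dots$ be powers of two, and put $N_i=R_i^{1/\gamma_i}$. Define $G=(G_1,F)$ by
\[
G_1(u)=\sum_{i\ge1}R_i^{1/2}\,V^{(i)}\Big(\frac u{R_i}\Big)\,\chi\Big(\frac{|u|}{R_iN_i}\Big),\qquad F(u)=\frac u{(1+|u|^2)^{1/4}} .
\]
The $R_i$ are chosen successively. Each is subject to finitely many lower bounds, stated below, which do not involve $t$, $y$ or $u_0$.

First we require $R_{i+1}\ge R_iN_i$. The $i$th term is supported in $\{x\ge9R_i,\ |u|<R_iN_i/2\}$, so the supports are disjoint. By \eqref{eq:Vbounds}, its $k$th derivative, $k\ge1$, is bounded by
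\[
C_{k,i}\,R_i^{1/2-k}N_i^{(k-1)\gamma_i}=C_{k,i}\,R_i^{-1/2}.
\]
We require this to be at most $1$ for $k\le i$. Then every derivative of $G$ of order $\ge1$ is bounded, and $\zeta=\infty$ by Theorem \ref{thm:positive}(a).

\emph{Scaling.} For $R\ge1$, the process $v(t)=u(t/R)/R$ solves \eqref{eq:sde} with datum $R^{-1/2}y$ and forward map $G^R(v)=R^{-1/2}G(Rv)$. The last two components of this map are
\[
F^R(v)=v\,(R^{-2}+|v|^2)^{-1/4}.
\]
The first component vanishes for $x\le0$, and
\begin{equation}\label{eq:window}
G_1^{R_i}(v)=V^{(i)}(v)\qquad\text{for }\tfrac12\le|v|\le N_i/4 .
\end{equation}

Write $U(w,\kappa)=(w+\kappa s^j)_j$. Calculation \ref{calc:elliptic} provides $\kappa_0\in(0,1)$ with the following property. The rescaled equation is elliptic near any compact family of ensembles $U(w,\kappa)$ with $|w|\ge1$ and $0<\kappa\le\kappa_0|w|$, and both the neighbourhood and the ellipticity constant are independent of $R$ and $G_1$.

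Put $U_*=U((-1,0),\kappa_0)$. Choose $r>0$ such that this ellipticity holds within distance $2r$ of the segment $\{\lambda U_*:1\le\lambda\le2\}$, and such that all particles there have $x<-\frac12$. Let $O$ be the open ball of radius $r$ around $U_*$.

\emph{Inflation.} Apply Lemma \ref{lem:tube} to this segment, with tube radius $2r$. We obtain $p_0\in(0,1)$, depending only on $J$, such that for $R\ge\max\{1,|y|^2\}$,
\begin{equation}\label{eq:double}
u(0)\in RO\quad\Longrightarrow\quad\PP\big(u(1/R)\in2RO\big)\ge p_0 .
\end{equation}
For arbitrary $y$, $R\ge1$ and duration, the same argument gives a positive lower bound that may depend on these quantities.

\emph{Entering the cells.} Suppose that $R_i\ge|y|^2$. Then Proposition \ref{prop:transport} applies to the map $(V^{(i)},F^{R_i})$ and the datum $R_i^{-1/2}y$, with an absolute constant $L$. Fix $n_1$, depending only on $i$ and $J$, such that the probability in the proposition is at least $1/2$, that $10n_1\kappa_0\ge1$, and that $9n_1$ exceeds the constant $C$ of the proposition.

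From any point of $O$ consider the following path, run through in unit time. Go straight to $U_*$. Then follow $U(w,\kappa_0)$, where $w$ moves along the unit circle to $(1,0)$ and along the axis to $(10n_1,0)$. Finally increase $\kappa$ from $\kappa_0$ to $1$. The path ends at an interior point of $\mathcal S_{n_1}(\eta/2)$. We require $N_i\ge100n_1$, so that \eqref{eq:window} holds in a thin tube around the path. By Lemma \ref{lem:tube},
\begin{equation}\label{eq:enter}
u(0)\in R_iO\quad\Longrightarrow\quad\PP\big(u(1/R_i)\in R_i\,\mathcal S_{n_1}(\eta/2)\big)\ge p_i ,
\end{equation}
where $p_i>0$ does not depend on $R_i$. We require $R_i\ge2/p_i$.

\emph{Transport.} On the event of Proposition \ref{prop:transport}, the time $t_n$ lies between two constant multiples of $n^{3\gamma_i}-n_1^{3\gamma_i}$. We take $R_i$ so large that, for every $s\in[R_i/(2i),\,iR_i]$, the index $n$ with $t_n\le s<t_{n+1}$ satisfies
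\[
R_i^{1/(4\gamma_i)}\le n\le N_i/100 .
\]
This is possible because $n$ is of order $R_i^{1/(3\gamma_i)}$. Up to time $s$ the particles remain in the region \eqref{eq:window}. So the solution in the proposition coincides with the rescaled solution for $G$, and $|v^j(s)|\ge n$.

\emph{The moments.} Fix $t>0$ and $y$. Let $R_*$ be a power of two with $R_*\ge\max\{2,|y|^2,8/t\}$. By finitely many doublings,
\[
p_*:=\PP\big(u(t/4)\in R_*O\big)>0 .
\]
Let $i$ be so large that $R_i\ge R_*$ and $t\in[1/i,i]$. Apply \eqref{eq:double} at the scales $R_*,2R_*,\dots,R_i/2$, and then apply \eqref{eq:enter}. This takes time at most $2/R_*\le t/4$. The time left until $t$, in rescaled units, lies in $[R_it/2,R_it]$. With $\nu=\log_2(1/p_0)$, the Markov property gives
\[
\PP\big(|u^j(t)|\ge R_i^{1/(4\gamma_i)}\big)\ge p_*\,p_0^{\log_2R_i}\,p_i/2\ge p_*R_i^{-\nu-1}.
\]
Therefore $\E|u^j(t)|^q\ge p_*R_i^{5iq/2-\nu-1}$ for all large $i$. The right-hand side tends to infinity.

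Finally, $|\K|\le|C^{up}|\le C(1+|u|)^2$. For fixed $h$ and $k$, the iterate $u_k$ is thus bounded by a polynomial in $|u_0|$ and the moduli of finitely many Gaussian variables. So it has all moments, and $\E|u_k-u(kh)|^q=\infty$. By Theorem \ref{thm:positive}(a), $u_{\lfloor t/h\rfloor}\to u(t)$ in probability. Fatou's lemma gives the last assertion.
\end{proof}

\section{A-priori estimates}\label{sec:apriori}

The stability of the spread is known; see \cite{BSWW19} for linear maps and \cite{La22} for the filter. We need it with constants that do not depend on $G$.

\begin{lemma}\label{lem:apriori}
For every locally Lipschitz $G$, every $y$, every deterministic initial ensemble and every $\lambda>0$,
\[
\PP\Big(\sup_{t<\zeta}\sigma(t)\ge\lambda\Big)\le\frac{\sigma(0)^2}{\lambda^2},\qquad\E\int_0^\zeta|C^{up}|^2\dd t\le\sigma(0)^2,\qquad\E\sup_{t<\zeta}|M(t)|^2\le2\sigma(0)^2 .
\]
For every $h>0$ the same bounds hold for the scheme, with $h\sum_k|\K(u_k)|^2$ in place of the integral.
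\end{lemma}

\begin{proof}
By \eqref{eq:split} and It\^o's formula,
\begin{equation}\label{eq:sigma}
\dd\sigma^2=-\Big(1+\frac1J\Big)|C^{up}|^2\dd t+\frac2J\sum_je^j\cdot C^{up}\dd W^j .
\end{equation}
So $\sigma^2+\int_0^t|C^{up}|^2\dd s$ is a nonnegative local supermartingale on $[0,\zeta)$. This gives the first two bounds. The third follows from Doob's inequality, since $M$ has quadratic variation $J^{-1}\int|C^{up}|^2\dd t$.

For the scheme, $e^j_{k+1}=e^j_k-h\K p_k^j+\K\Delta_k(W^j-\bar W)$. Using $C^{up}=\K(I+hC^{pp})$, we find
\[
\E[\sigma_{k+1}^2\mid u_k]=\sigma_k^2-h\Big(1+\frac1J\Big)|\K|^2-h^2\operatorname{tr}(\K C^{pp}\K^\top)\le\sigma_k^2-h|\K|^2 ,
\]
and we conclude in the same way.
\end{proof}

The second estimate controls the misfit.

\begin{lemma}\label{lem:misfit}
Let $G\in C^2$ have bounded second derivative, and put $\Psi=J^{-1}\sum_j|G(u^j)-y|^2$. There is a constant $C$ such that $\Psi(t)\exp(-C\int_0^t\sigma^4\dd s)$ is a local supermartingale on $[0,\zeta)$.
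\end{lemma}

\begin{proof}
We may assume $y=0$. Let $E$ and $P$ be the matrices with columns $e^j/\sqrt J$ and $p^j/\sqrt J$. Then $C^{up}=EP^\top$, $|E|=\sigma$ and $|P|^2\le\Psi$. Taylor's formula gives
\[
DG(u^j)E=P+\mathcal R_j,\qquad|\mathcal R_j|\le C\sigma^2 .
\]
Put
\[
Q=\frac1J\sum_j|P^\top G(u^j)|^2=|P^\top\bar G|^2+|P^\top P|^2 .
\]
Then $|PP^\top|\le\sqrt Q$ and $|C^{up}|^2\le\sigma^2\sqrt Q$. By It\^o's formula, the drift of $\Psi$ is at most
\begin{align*}
&\frac1J\sum_j\Big[-2G(u^j)\cdot(P+\mathcal R_j)P^\top G(u^j)+|(P+\mathcal R_j)P^\top|^2+C|G(u^j)|\,|C^{up}|^2\Big]\\
&\qquad\le-2Q+C\sigma^2\sqrt{\Psi Q}+\big(\sqrt Q+C\sigma^2\sqrt\Psi\big)^2\le C\sigma^4\Psi .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Replacing $G$ by $G-y$, we may assume $y=0$.

(a) Condition on $u_0$. By Lemma \ref{lem:apriori}, the quantities $\sup\sigma$, $\sup|M|$ and $\int|C^{up}|\,\dd t$, taken over $[0,\zeta\wedge T)$, are almost surely finite. By \eqref{eq:split},
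\[
|\bar u(t)|\le|\bar u(0)|+|M(t)|+\int_0^t|C^{up}|\,|\bar G|\,\dd s .
\]
If $G$ has linear growth, then $|\bar G|\le L(1+\sigma+|\bar u|)$, and Gronwall's lemma bounds $\bar u$ on $[0,\zeta\wedge T)$. If $D^2G$ is bounded, then Lemma \ref{lem:misfit} shows that $|\bar G|\le\sqrt\Psi$ is almost surely bounded on this interval, and so is $\bar u$. In both cases $\zeta>T$ almost surely. The error bound follows from Lemma \ref{lem:local}, because $\PP(\vartheta_R\le T)\to0$ as $R\to\infty$.

(b) With all maxima and sums taken over $kh\le T$, put
\[
S=1+\max_{k,j}|u_k^j|,\qquad Y=1+|\bar u_0|+\sqrt J\max_k\sigma_k+\max_k|M_k|,\qquad\Theta=h\sum_k|\K(u_k)| .
\]
The equation for the mean gives $S\le Y+L\Theta S^\mu$. Hence
\[
S\le2Y+(2L\Theta)^{1/(1-\mu)} .
\]
By Lemma \ref{lem:apriori}, the second moment of $\Theta$ and every moment of $Y$ of order less than $2$ are bounded uniformly in $h\le1$. So $\E S^{q'}$ is bounded uniformly in $h\le 1$ for each $q'<2(1-\mu)$. The same argument applies to the SDE. Choosing $q'>q$, we see that the $q$th power of the maximal error is uniformly integrable. By (a) it tends to zero in probability.
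\end{proof}

\section{Conclusion}

The taming built into EKI stabilizes the spread of the ensemble for every forward map, but it does not control the mean. In terms of the growth exponent $\mu$ of $G$, strong convergence always holds for $\mu<1$. For $\mu=1$ the continuum limit exists but may have no moments. For $\mu>1$ it may explode. In particular, the strong convergence found in \cite{BSW18} and, for linear maps, in \cite{BSWW22} does not extend to the class of smooth globally Lipschitz maps.

Some questions remain open. We have excluded explosion for polynomials of degree at most two, but we do not know what happens for higher degrees, or for specific models such as Darcy flow with log-normal permeability. Theorems \ref{thm:threshold} and \ref{thm:moments} use $d\ge2$ and $J\ge3$, and we do not know whether their conclusions can occur on the line. We make no claim that the range of $q$ in Theorem \ref{thm:positive}(b) is optimal.

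\section*{Appendix}

\begin{calc}\label{calc:straddle}
Consider an ensemble of type (S), and let $\Sigma$ be the sum of the $e^j$ over the particles to the right of $I_n$. Either all these $e^j$ are nonnegative, or all the others are nonpositive. Since $\sum_je^j=0$, it follows that $\Sigma\ge\max_je^j$ or $\Sigma\ge-\min_je^j$. In both cases $\Sigma\ge\max_j|e^j|/J\ge\sigma/J$.

Next, $|u^j-x_n|\le2\sqrt J\sigma$. So, up to an error of at most $2\sqrt Jag_n\sigma$, the value $V(u^j)$ equals $V_{n-1}(x_n)$ on the left and $V_n(x_n)$ on the right. These two levels differ by at least $g_n/2$. Hence
\[
c_1\ge\frac{g_n\sigma}{2J^2}-2\sqrt Jag_n\sigma^2\ge\frac{g_n\sigma}{4J^2},
\]
because $a\sigma\le aB\le1/(100J^3)$.
\end{calc}

\begin{calc}\label{calc:ito}
In the setting of Section \ref{sec:cliff}, put $\dd M'=(J\sigma^2)^{-1}\sum_je^j\,c\cdot\dd W^j$. Then
\[
\dd\langle M\rangle=\frac{\sigma^2}J\dd\alpha,\qquad\dd\langle M'\rangle=\frac1J\dd\alpha,\qquad\langle M,M'\rangle=0,
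\]
where the last identity uses $\sum_je^j=0$. From \eqref{eq:split} and \eqref{eq:sigma},
\[
\dd\bar u=\sigma b\,\dd\alpha+\dd M,\qquad\dd\log\sigma=-\frac12\Big(1+\frac3J\Big)\dd\alpha+\dd M' .
\]
For $\xi=(\bar u-x_n)/\sigma$ this yields
\[
\dd\xi=\Big(b+\Big(\frac12+\frac2J\Big)\xi\Big)\dd\alpha+\frac{\dd M}\sigma-\xi\,\dd M',\qquad\dd\langle\xi\rangle=\frac{1+\xi^2}J\dd\alpha .
\]
\end{calc}

\begin{calc}\label{calc:gain}
In the setting of Section \ref{sec:cliff}, the matrix $C^{pp}$ has diagonal entries $v,\sigma^2$ and off-diagonal entry $c_1$. With $\Delta=\sigma^2v-c_1^2\ge0$,
\[
\K=(\K_1,\K_2)=\frac{(c_1,\ \sigma^2+h\Delta)}{1+hv+h\sigma^2+h^2\Delta}.
\]
Thus
\[
|\K_1|\le\frac{|c_1|}{1+hv},\qquad\frac{\sigma^2}{(1+hv)(1+h\sigma^2)}\le\K_2\le\sigma^2 .
\]
In type (P) we have $\Delta=0$, so $\K$ is a positive multiple of $c$.
\end{calc}

\begin{calc}\label{calc:elliptic}
The symmetric matrix $DF^R(v)$ has the eigenvalues
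\[
(R^{-2}+|v|^2)^{-1/4}\qquad\text{and}\qquad(R^{-2}+\tfrac12|v|^2)(R^{-2}+|v|^2)^{-5/4}.
\]
For $|v|\ge\frac12$ and $R\ge1$, both lie between $C^{-1}|v|^{-1/2}$ and $C|v|^{-1/2}$, and $|D^2F^R(v)|\le C|v|^{-3/2}$.

Let $|w|\ge1$ and $0<\kappa\le\kappa_0|w|$, where $\kappa_0\le1/(4J^2)$. At the ensemble $U(w,\kappa)$, the last two columns of $C^{up}$ form the matrix
\[
\kappa^2\Big(\frac1J\sum_js^j(s^j)^\top\Big)DF^R(w)+O\big(\kappa^3|w|^{-3/2}\big).
\]
The matrix in parentheses is invertible. If $\kappa_0$ is small enough, depending only on $J$, the smallest singular value is therefore at least $C^{-1}\kappa^2|w|^{-1/2}$. The maps $F^R$ are Lipschitz near the particles, uniformly in $R$. So a positive lower bound persists on a neighbourhood of any compact family of such ensembles, uniformly in $R$. The first column of $C^{up}$ can only increase $C^{up}(C^{up})^\top$.
\end{calc}

\begin{thebibliography}{99}

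\bibitem{BSW18} D. Bl\"omker, C. Schillings and P. Wacker, \emph{A strongly convergent numerical scheme from ensemble Kalman inversion}, SIAM J. Numer. Anal. 56 (2018), 2537--2562.

\bibitem{BSWW19} D. Bl\"omker, C. Schillings, P. Wacker and S. Weissmann, \emph{Well posedness and convergence analysis of the ensemble Kalman inversion}, Inverse Problems 35 (2019), 085007.

\bibitem{BSWW22} D. Bl\"omker, C. Schillings, P. Wacker and S. Weissmann, \emph{Continuous time limit of the stochastic ensemble Kalman inversion: strong convergence analysis}, SIAM J. Numer. Anal. 60 (2022), 3181--3215.

\bibitem{CST20} N. K. Chada, A. M. Stuart and X. T. Tong, \emph{Tikhonov regularization within ensemble Kalman inversion}, SIAM J. Numer. Anal. 58 (2020), 1263--1294.

\bibitem{DL21} Z. Ding and Q. Li, \emph{Ensemble Kalman inversion: mean-field limit and convergence analysis}, Stat. Comput. 31 (2021), article 9.

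\bibitem{Ev94} G. Evensen, \emph{Sequential data assimilation with a nonlinear quasi-geostrophic model using Monte Carlo methods to forecast error statistics}, J. Geophys. Res. 99 (1994), 10143--10162.

\bibitem{GM13} G. A. Gottwald and A. J. Majda, \emph{A mechanism for catastrophic filter divergence in data assimilation for sparse observation networks}, Nonlin. Processes Geophys. 20 (2013), 705--712.

\bibitem{HMS02} D. J. Higham, X. Mao and A. M. Stuart, \emph{Strong convergence of Euler-type methods for nonlinear stochastic differential equations}, SIAM J. Numer. Anal. 40 (2002), 1041--1063.

\bibitem{HJK11} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, \emph{Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients}, Proc. R. Soc. A 467 (2011), 1563--1576.

\bibitem{ILS13} M. A. Iglesias, K. J. H. Law and A. M. Stuart, \emph{Ensemble Kalman methods for inverse problems}, Inverse Problems 29 (2013), 045001.

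\bibitem{KMT15} D. Kelly, A. J. Majda and X. T. Tong, \emph{Concrete ensemble Kalman filters with rigorous catastrophic filter divergence}, Proc. Natl. Acad. Sci. USA 112 (2015), 10589--10594.

\bibitem{KP92} P. E. Kloeden and E. Platen, \emph{Numerical Solution of Stochastic Differential Equations}, Springer, 1992.

\bibitem{La22} T. Lange, \emph{Derivation of ensemble Kalman--Bucy filters with unbounded nonlinear coefficients}, Nonlinearity 35 (2022); arXiv:2012.07572.

\bibitem{LS21} T. Lange and W. Stannat, \emph{On the continuous time limit of the ensemble Kalman filter}, Math. Comp. 90 (2021), 233--265.

\bibitem{SS17} C. Schillings and A. M. Stuart, \emph{Analysis of the ensemble Kalman filter for inverse problems}, SIAM J. Numer. Anal. 55 (2017), 1264--1290.

\bibitem{SV72} D. W. Stroock and S. R. S. Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III, 1972, 333--359.

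\bibitem{We22} S. Weissmann, \emph{Gradient flow structure and convergence analysis of the ensemble Kalman inversion for nonlinear forward models}, Inverse Problems 38 (2022), 105011.

\end{thebibliography}

\end{document}
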